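# A short proof of the rationality of the Möbius function of the composition poset

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björner and Sagan proved that the noncommutative generating series of the zeta and Möbius functions of the composition poset are rational. Their proof for the Möbius function goes through the Sagan–Vatter formula in terms of signed normal embeddings. We give a proof from the definition of the Möbius function, by an induction whose step is a single equation. It works over every finite poset of letters. The same induction proves the formulas of Björner, Sagan–Vatter and McNamara–Sagan, with no involutions or discrete Morse theory.

## 1. Introduction

Let $P$ be a poset in which each element has finitely many elements below it. Let $P^*$ be the set of words over $P$, and let $\varepsilon$ be the empty word. In *generalized subword order*, $u_1\cdots u_k\le w_1\cdots w_\ell$ if there are positions $i_1<\dots<i_k$ with $u_j\le w_{i_j}$ for all $j$. If $P$ is the chain $x_1<\dots<x_n$, this is the poset of compositions with parts at most $n$, where $x_k$ stands for the part $k$. If $P$ is an antichain, it is ordinary subword order.

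Write $[E]$ for $1$ if the statement $E$ is true and for $0$ otherwise. The zeta function of $P^*$ is $\zeta(u,w)=[u\le w]$. Each word has finitely many words below it, so the Möbius function $\mu$ is uniquely determined by

$$\sum_{v\le w}\mu(u,v)=[u=w]\qquad(u,w\in P^*).\tag{1}$$

We use two rings of formal series with integer coefficients. The monomials of the first are words, multiplied by concatenation, so that $\varepsilon=1$. The monomials of the second are pairs of words $u\otimes w$, with $(u\otimes w)(u'\otimes w')=uu'\otimes ww'$. For a series $f$ with no constant term, put

$$f^*=1+f+f^2+\cdots=(1-f)^{-1},\qquad f^+=f^*-1.$$

A series is *rational* if it can be built from finitely many monomials by finitely many ring operations and stars. Define

$$Z(u)=\sum_w\zeta(u,w)\,w,\qquad Z_\otimes=\sum_{u,w}\zeta(u,w)\,u\otimes w,$$

$$M(u)=\sum_w\mu(u,w)\,w,\qquad M_\otimes=\sum_{u,w}\mu(u,w)\,u\otimes w.$$

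**Theorem 1.** *Let $P$ be a finite poset. Then $Z_\otimes$ and $M_\otimes$ are rational, and so are $Z(u)$ and $M(u)$ for every $u\in P^*$.*

For a chain, this is the main theorem of Björner and Sagan [3]. They also state extensions to all posets for $\zeta$, and to rooted forests for $\mu$. The finiteness hypothesis cannot be dropped, since a rational series involves only finitely many letters.

### Earlier proofs

For an antichain, Björner [1] determined $\mu$, and Björner and Reutenauer [2] proved rationality. Other proofs of Björner's formula include one by poset fibrations [6] and an induction due to Warnke, which I know only through the account in [5].

For compositions, Sagan and Vatter [5] expressed $\mu$ as a signed count of normal embeddings (Corollary 4 below). They gave two proofs. One uses a sign-reversing involution, defined by three rules and verified case by case. The other uses discrete Morse theory. McNamara and Sagan [4] later found a formula for arbitrary $P$ (Corollary 3 below), again by discrete Morse theory.

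The simplest complete proof of rationality for compositions that I know of is the one in [3]. Its treatment of $\mu$ has four steps:

1. Factor $Z(u)$, using rightmost embeddings.
2. Factor the series of signed normal embeddings, by a case analysis.
3. Extend both to continuous endomorphisms of the series ring and check that these are inverse. This proves the Sagan–Vatter formula.
4. Use that formula to construct an automaton accepting $M_\otimes$.

### What is new

We replace these steps by a direct proof of one identity. The idea is to fix the *upper* word $w$ and sum over $u$. The result is a polynomial, and it splits into linear factors.

Define polynomials $d_a$ of degree one, for $a\in P$, recursively by

$$1+\sum_{b\in P,\ b\le a}d_b=a.\tag{2}$$

For compositions, $d_{x_k}=x_k-x_{k-1}$, where $x_0=1$.

**Theorem 2.** *For every word $w=w_1\cdots w_\ell$,*

$$\sum_u\mu(u,w)\,u=\prod_{i=1}^{\ell}\bigl(d_{w_i}+[w_{i-1}=w_i]\bigr).\tag{3}$$

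*The factors are multiplied from left to right, and the bracket is $0$ for $i=1$.*

For example, the composition $w=x_2x_2$ gives

$$(x_2-x_1)(x_2-x_1+1)=x_2x_2-x_2x_1-x_1x_2+x_1x_1+x_2-x_1,$$

and these coefficients are the values $\mu(u,x_2x_2)$.

As a statement, Theorem 2 is the McNamara–Sagan formula written as a product, and the credit for it is theirs. The contribution here is its proof in Section 2, together with the passage to rationality in Section 3. For compositions the outcome is

$$M_\otimes=\Bigl(\sum_{k=1}^n(x_k-x_{k-1})\otimes x_k^+\Bigr)^*.$$

I have not found this closed form in the literature, nor the rationality of $M_\otimes$ beyond rooted forests, although both can be deduced from [4]. The formula for $Z(u)$ below is that of [3]; its short proof is included for completeness.

Sections 2 and 3 are the whole proof of Theorem 1, and they use no cited result. Section 4 recovers the known formulas.

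## 2. Proof of Theorem 2

The only property of the order that we need is the familiar rule behind rightmost embeddings. For words $v,w$ and letters $a,b$,

$$vb\le wa\iff\begin{cases}v\le w&\text{if }b\le a,\\ vb\le w&\text{if }b\not\le a.\end{cases}\tag{4}$$

Indeed, in the first case the final $b$ can always be matched to the final $a$. In the second case the final $a$ cannot be used.

Let $F(w)$ be the product in (3). Thus $F(\varepsilon)=1$ and

$$F(vb)=F(v)\bigl(d_b+[v\text{ ends in }b]\bigr).$$

We show by induction on the length of $w$ that

$$\sum_{v\le w}F(v)=w.\tag{5}$$

This is clear for $w=\varepsilon$. Assume it for $w$, and let $a$ be a letter. By (4), the words $\le wa$ fall into two disjoint classes:

- the words $vb$ with $v\le w$ and $b$ a letter $\le a$;
- the words $v\le w$ that do not end in a letter $\le a$, including $\varepsilon$.

Therefore

$$\sum_{v\le wa}F(v)=\sum_{v\le w}F(v)\Bigl(\sum_{b\le a}\bigl(d_b+[v\text{ ends in }b]\bigr)+[v\text{ does not end in a letter}\le a]\Bigr).$$

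For each $v$, exactly one of the brackets equals $1$. So the large parenthesis is $\sum_{b\le a}d_b+1=a$, by (2). By induction the whole sum is $wa$, which proves (5).

Taking the coefficient of $u$ in (5) shows that the coefficients of $u$ in the polynomials $F(v)$ satisfy the recurrence (1). Hence they equal $\mu(u,v)$. ∎

## 3. Proof of Theorem 1

**The series $M_\otimes$.** Expand the product (3). Read the choice of $d_{w_i}$ as starting a new block at position $i$, and the choice of $[w_{i-1}=w_i]$ as continuing the current block. The brackets force each block to be a power of a single letter. Thus

$$\sum_u\mu(u,w)\,u=\sum d_{a_1}\cdots d_{a_r},$$

where the sum runs over all factorizations $w=a_1^{e_1}\cdots a_r^{e_r}$ with $a_j\in P$ and $e_j\ge1$. Consecutive $a_j$ may be equal. Tensoring with $w$ and summing over $w$ gives

$$M_\otimes=\Bigl(\sum_{a\in P}d_a\otimes a^+\Bigr)^*.\tag{6}$$

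**The series $M(u)$.** Collect the terms inside the star by their left component:

$$\sum_{a\in P}d_a\otimes a^+=1\otimes R_\varepsilon+\sum_{b\in P}b\otimes R_b.$$

Here $R_\varepsilon$ and the $R_b$ are integer linear combinations of the series $a^+$. A product of these terms has left component $u=u_1\cdots u_k$ exactly when it consists of the factors $u_j\otimes R_{u_j}$, in order, with any number of factors $1\otimes R_\varepsilon$ inserted. So (6) gives

$$M(u)=R_\varepsilon^*\,R_{u_1}R_\varepsilon^*\cdots R_{u_k}R_\varepsilon^*.\tag{7}$$

**The series $Z(u)$ and $Z_\otimes$.** Form the sums of letters $S=\sum_{a\in P}a$ and $U_b=\sum_{a\ge b}a$. Then $Z(\varepsilon)=S^*$, and rule (4) says that

$$Z(vb)=Z(v)\,U_b+Z(vb)\,(S-U_b).$$

Hence $Z(vb)=Z(v)z_b$, where $z_b=U_b(S-U_b)^*$. It follows that

$$Z(u)=S^*z_{u_1}\cdots z_{u_k},\qquad Z_\otimes=(1\otimes S^*)\Bigl(\sum_{b\in P}b\otimes z_b\Bigr)^*.\tag{8}$$

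When $P$ is finite, all the sums over letters are finite. Since $g\otimes f=(g\otimes1)(1\otimes f)$ and $1\otimes f^*=(1\otimes f)^*$, formulas (6)–(8) are rational expressions. ∎

Finiteness of $P$ was used only in the last paragraph. So the identities (3) and (6)–(8) also hold for compositions with unbounded parts.

## 4. Recovering the known formulas

### The McNamara–Sagan formula

Let $P_0=P\cup\{\varepsilon\}$, with least element $\varepsilon$ and Möbius function $\mu_0$. If we put $d_\varepsilon=1$, then (2) becomes $\sum_{b\in P_0,\,b\le a}d_b=a$ for all $a\in P_0$. Comparing coefficients with the defining recurrence of $\mu_0$ gives

$$d_a=\sum_{b\in P_0,\ b\le a}\mu_0(b,a)\,b.$$

An *embedding* of $u$ in $w=w_1\cdots w_\ell$ is a sequence $\eta\in P_0^{\ell}$ with $\eta_i\le w_i$ for all $i$ and with product $\eta_1\cdots\eta_\ell=u$.

**Corollary 3** (McNamara and Sagan [4]). *For all $u,w\in P^*$,*

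$$\mu(u,w)=\sum_\eta\prod_{i=1}^{\ell}\Bigl(\mu_0(\eta_i,w_i)+[\eta_i=\varepsilon\text{ and }w_{i-1}=w_i]\Bigr),$$

*where $\eta$ runs over the embeddings of $u$ in $w$.*

*Proof.* Take the coefficient of $u$ in (3). ∎

The hypothesis in [4] is that $P_0$ is locally finite, which is equivalent to our standing assumption on $P$.

### The formulas of Björner and Sagan–Vatter

Suppose $P$ is a *rooted forest*, meaning that each $a\in P$ covers exactly one element $a^-$ of $P_0$. Chains and antichains are examples. A *run* of $w$ is a maximal block of equal consecutive letters. An embedding $\eta$ is *normal* if:

- $\eta_i\in\{w_i,w_i^-,\varepsilon\}$ for every $i$;
- in a run of a minimal letter of $P$, we have $\eta_i\ne\varepsilon$ at every position after the first;
- in a run of a nonminimal letter, we have $\eta_i\ne\varepsilon$ at the first position.

The *defect* $\operatorname{def}(\eta)$ is the number of $i$ with $\eta_i=w_i^-$.

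**Corollary 4** (Sagan and Vatter [5]; Björner [1] for antichains). *If $P$ is a rooted forest, then*

$$\mu(u,w)=\sum_\eta(-1)^{\operatorname{def}(\eta)},$$

*where $\eta$ runs over the normal embeddings of $u$ in $w$.*

*Proof.* The elements of $P_0$ strictly below $a$ are those $\le a^-$, so (2) gives $d_a=a-a^-$. With $a=w_i$, the $i$th factor of (3) is therefore

$$\begin{cases}a-a^-&\text{at the first position of a run,}\\ a&\text{at a later position, if $a$ is minimal,}\\ a-a^-+\varepsilon&\text{at a later position, if $a$ is not minimal.}\end{cases}$$

In each case the monomials are exactly the values of $\eta_i$ that normality allows. The sign is negative exactly when $\eta_i=w_i^-$. ∎

In [3] the series $M(u)$ is initially defined by this signed count. Corollary 4 shows that the two definitions agree.

### The Björner–Sagan expression for $M(u)$

For the chain $x_1<\dots<x_n$ we have $R_\varepsilon=-x_1^+$, so $R_\varepsilon^*=(1+x_1^+)^{-1}=1-x_1$. Also $R_{x_k}=x_k^+-x_{k+1}^+$, with $x_{n+1}=0$. Thus (7) becomes

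$$M(x_{k_1}\cdots x_{k_r})=(1-x_1)\prod_{j=1}^r\Bigl(\bigl(x_{k_j}^+-x_{k_j+1}^+\bigr)(1-x_1)\Bigr).$$

Since $x_1^+(1-x_1)=x_1$, this is the expression in [3, Section 3].

### The Chebyshev conjecture

The paper [3] ends with a conjecture of Sagan and Vatter about the three-element poset whose strict relations are $a<c$ and $b<c$. It was proved by Tomie [7] and again in [4]. Let $T_m$ be the Chebyshev polynomial of the first kind.

**Corollary 5** (Tomie [7]). *For $0\le i\le j$, the value $\mu(a^i,c^j)$ is the coefficient of $x^{j-i}$ in $T_{i+j}(x)$.*

*Proof.* Here $d_c=c-a-b+1$. Take $w=c^j$ in (3) and substitute $a=t$ and $b=c=0$. For $j\ge1$ this gives $\sum_i\mu(a^i,c^j)t^i=(1-t)(2-t)^{j-1}$. Hence

$$\sum_{0\le i\le j}\mu(a^i,c^j)\,t^is^j=1+\frac{(1-t)s}{1-(2-t)s}=\frac{1-s}{1-2s+st}.$$

Put $s=xy$ and $t=y/x$. Then $t^is^j=x^{j-i}y^{i+j}$, and the right side becomes the standard generating function

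$$\frac{1-xy}{1-2xy+y^2}=\sum_{m\ge0}T_m(x)\,y^m.\qquad\blacksquare$$
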